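# A short proof of the maximum degree law for random series-parallel and outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drmota, Giménez and Noy proved that the maximum degree of a random series-parallel or outerplanar graph on $n$ vertices is asymptotic to $c\log n$, in probability and in expectation. We give a short proof for 2-connected, connected and unrestricted graphs in both families, including the values of $c$. It uses no second moments, singularity analysis or random samplers, and it assumes no result on asymptotic enumeration or degree distributions. The upper bound follows from Lagrange inversion and the local limit theorem. The lower bound follows from evaluating one power series at one real point.

## 1. Introduction

Graphs are simple and labelled. A graph is *series-parallel* (SP) if it has no $K_4$ minor, and *outerplanar* if it has neither a $K_4$ nor a $K_{2,3}$ minor. For $u>0$ put

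$$
r(u)=\frac1u\quad\text{(outerplanar)},\qquad
r(u)=\Bigl(1+\frac1u\Bigr)e^{-1/(1+u)}-1\quad\text{(SP)}.
$$

Both functions decrease continuously and strictly from $\infty$ to $0$. For the second, the derivative of $\log(1+r(u))$ is $-1/(u(1+u)^2)$.

Define $u$ by the following table, and set $R=r(u)$ and $c=1/\log R$. In the SP rows, $u=s/(2e^s-1-s)$ and $s$ is the least positive solution of the equation shown.

| Class | Equation for $u>0$ | $1/R\approx$ | $c\approx$ |
|---|---|---|---|
| 2-connected outerplanar | $u=\sqrt2-1$ | 0.41421 | 1.1346 |
| connected or all outerplanar | $u^4+3u^3+2u^2+4u=2$ | 0.38081 | 1.0358 |
| 2-connected SP | $(1+u)(2+u)s=1$ | 0.76204 | 3.6798 |
| connected or all SP | $(1+u)(2+u)s+\frac12u(1+u)^3s^2=1$ | 0.75042 | 3.4828 |

**Theorem.** *Let $\Delta_n$ be the maximum degree of a uniformly random graph on $\{1,\dots,n\}$ from any of these six classes. Then*

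$$
\frac{\Delta_n}{\log n}\to c\ \text{ in probability},\qquad \mathbb E\Delta_n\sim c\log n .
$$

*Moreover, for each $\varepsilon>0$ there is $\delta>0$ such that, for large $n$,*

$$
\mathbb P\bigl(\Delta_n\ge(c+\varepsilon)\log n\bigr)\le n^{-\delta},\qquad
\mathbb P\bigl(\Delta_n\le(c-\varepsilon)\log n\bigr)\le e^{-n^{\delta}}.
$$

### Previous work

The limit law was conjectured by Bernasconi, Panagiotou and Steger [1] and proved by Drmota, Giménez and Noy [4]. Their proof uses the second moment method. It computes generating functions for the degrees of two roots and extracts uniform asymptotics through six multivariate contour-integration lemmas. It builds on the enumeration in [2] and the degree distributions in [5].

For planar graphs, McDiarmid and Reed [11] proved that $\Delta_n=\Theta(\log n)$ with high probability. Drmota, Giménez, Noy, Panagiotou and Steger [6] found the constant, with error $O(\log\log n)$. They use analytic combinatorics for the upper bound and trace the execution of Boltzmann samplers for the lower bound.

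For polygon dissections, which correspond to 2-connected outerplanar graphs, $\Delta_n$ has been located more precisely by Curien and Kortchemski [3] and by Rivera-Lopez and Rizzolo [14]. The latter obtain a window of bounded order, again using two roots and analytic combinatorics. We do not reprove the planar result or these refinements.

### What is new

The contribution is the proof. We put both connected graphs and edge-rooted 2-connected graphs in the form

$$U(x,w)=x\,\Phi(U(x,1),w),$$

where $w$ marks the degree of the root. The pieces in this decomposition are subgraphs, so they inherit any bound on the maximum degree. Graphs of maximum degree at most $k$ therefore satisfy the same relation as an *inequality*, with $\Phi$ truncated after $w^k$. This bounds $\mathbb P(\Delta_n\le k)$ in a few lines and replaces both the two-root analysis and the sampler analysis. One proposition serves all six classes, and the type of the singularity in $w$ plays no role.

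Several ingredients are known. The root-degree equations appear in [5], and we rederive them. Combining Lagrange inversion with the local limit theorem is standard for simply generated trees, as is truncating the offspring series to bound out-degrees; see [10, 12]. Viewing graphs as decorated trees is central to [13, 15].

Apart from the classical graph decompositions stated in Sections 3 and 4, we use three textbook facts.

* **Lagrange inversion** [8]. If $U=x\phi(U)$ and $\phi(0)\ne0$, then $[x^n]F(U)=\frac1n[u^n]\,uF'(u)\phi(u)^n$ for every series $F$ and every $n\ge1$.
* **Local limit theorem** [9]. Let $X_n$ be a sum of $n$ independent copies of an integer variable $\xi$ with mean $1$, finite variance, and $\mathbb P(\xi=0),\mathbb P(\xi=1)>0$. Then $\max_m\mathbb P(X_n=m)=O(n^{-1/2})$ and $\mathbb P(X_n=n-1)\asymp n^{-1/2}$.
* **Fekete's lemma.** If $a_j>0$ and $a_{i+j}\ge a_ia_j$ for all $i,j\ge1$, then $\lim a_j^{1/j}$ exists in $(0,\infty]$.

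**Notation.** Our generating functions have nonnegative coefficients and may take the value $+\infty$ at positive arguments. The symbol $\preceq$ denotes coefficientwise inequality, and $\asymp$ denotes equality up to bounded positive factors. For a series $F(x,w)$ we write

$$F(x)=F(x,1),\qquad F_j(x)=[w^j]F(x,w).$$

If $F$ counts graphs, then $F^{\le k}$ counts those in which *every* vertex has degree at most $k$.

## 2. The two estimates

**Lemma 1.** *Let $V$ and $f$ have nonnegative coefficients, with $V(0)=0$ and $V(x)\preceq xf(V(x))$. If $a,s>0$ and $af(s)\le s$, then $V(a)\le s$.*

*Proof.* Let $V^{[m]}$ be $V$ truncated after $x^m$. Then $V^{[0]}=0$ and $V^{[m+1]}\preceq xf(V^{[m]})$. By induction, $V^{[m]}(a)\le s$ for all $m$. ∎

**Proposition 2.** *Let $U(x,w)$ be the exponential generating function of a class of rooted graphs, with $w$ marking the root degree. Suppose that a series $\Phi(u,w)$ with nonnegative coefficients and numbers $\tau>0$, $R>1$ satisfy:*

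* **(A)** *$U(x,w)=x\Phi(U(x),w)$, and $U^{\le k}(x,w)\preceq x\Phi(U^{\le k}(x),w)$ for all $k$;*
* **(B)** *$\Phi(0)>0$, $\Phi'(0)>0$ and $\tau\Phi'(\tau)=\Phi(\tau)$;*
* **(C)** *for each $w\in[1,R)$ there is $u>\tau$ with $\Phi(u,w)<\infty$;*
* **(D)** *$\liminf_{k\to\infty}\bigl(\sum_{j>k}\Phi_j(\tau)\bigr)^{1/k}\ge1/R$.*

*Put $\rho=\tau/\Phi(\tau)$. Then, for each fixed $w\in[1,R)$,*

$$
[x^n]U(x,w)\asymp n^{-3/2}\rho^{-n}. \tag{1}
$$

*For each fixed $w>R$ and all sufficiently large $k$,*

$$
U^{\le k}(x_k)\le\tau,\qquad\text{where } x_k=\rho\exp(w^{-k}). \tag{2}
$$

*Proof of (1).* Let $\xi$ have probability generating function $t\mapsto\Phi(\tau t)/\Phi(\tau)$. By (B) and (C), the local limit theorem applies to $\xi$. For $F(u)=\sum_i f_iu^i$, Lagrange inversion reads

$$
[x^n]F(U(x))=\frac{\rho^{-n}}n\sum_{i\ge1} i f_i\tau^i\,\mathbb P(X_n=n-i).
$$

Take $F(u)=\Phi(u,w)$. The left side is $[x^{n+1}]U(x,w)$, and $\sum_i if_i\tau^i<\infty$ by (C). This gives the upper bound in (1). Taking $F(u)=u$ gives the lower bound, since $U(x)\preceq U(x,w)$ as series in $x$ when $w\ge1$.

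*Proof of (2).* Put $f=\sum_{j\le k}\Phi_j$. A graph counted by $U^{\le k}$ has root degree at most $k$, so (A) gives

$$U^{\le k}(x)\preceq xf(U^{\le k}(x)).$$

By (D), for large $k$,

$$f(\tau)\le(1-w^{-k})\Phi(\tau)\le\exp(-w^{-k})\Phi(\tau).$$

Thus $x_kf(\tau)\le\tau$, and Lemma 1 applies. ∎

## 3. Networks

Fix one of the two families. A *block* is a 2-connected graph in the family, or a single edge. An outerplanar block on at least three vertices is the same thing as a cycle with non-crossing chords, and this cycle is its unique Hamilton cycle (see [2]). In such a block, call the edges of the Hamilton cycle *admissible*. In a single edge, and throughout the SP family, call every edge admissible.

A *network* of size $n$ is obtained from a block on $\{0,1,\dots,n\}$ by choosing an admissible edge $0t$ and, if $n\ge2$, optionally deleting it. We call $0$ the *source* and regard it as the root. The distinguished vertex $t$ is the *sink*. Let $N(x,w)$ count networks with weight $w^{\deg(0)}x^n/n!$.

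**Lemma 3.** *In each family there is a series $\Psi(u,w)$ with nonnegative coefficients such that:*

1. *(A) holds for $U=N$ and $\Phi=\Psi$;*
2. *for every $u>0$, the numbers $\Psi_j(u)$ are finite and $\Psi_j(u)^{1/j}\to1/r(u)$;*
3. *(B) holds for $\Psi$ at some $\tau_0$ with $r(\tau_0)>1$.*

### Proof for outerplanar graphs

Cut the Hamilton cycle at $0t$. A network is then a path $0=v_0,v_1,\dots,v_n=t$ with an arbitrary set of non-crossing chords drawn above it.

Suppose the source has $j$ neighbours. The first is $v_1$. Delete the source. No remaining chord passes over one of these $j$ neighbours, so the graph splits at them into $j-1$ arbitrary networks, followed by either nothing or one more network. This decomposition is reversible. With a factor $x$ for $v_1$, it gives the equation in (A) with

$$
\Psi(u,w)=\sum_{j\ge1}w^ju^{j-1}(1+u).
$$

The pieces are subgraphs, so the inequality in (A) holds too. Part 2 is immediate. Finally, $\Psi(u)=(1+u)/(1-u)$ satisfies (B) at $\tau_0=\sqrt2-1<1$. ∎

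### Proof for series-parallel graphs

*Part 1.* Call a network *series* if it has a cut vertex. The classical series-parallel decomposition ([7, 16]; see [2, §2]) consists of two bijections.

* A series network is a non-series network followed by an arbitrary network. The sink of the first is identified with the source of the second.
* A non-series network is a parallel composition, either of a single edge and any set of series networks, or of a set of at least two series networks. All sources are identified, as are all sinks.

Let $S(x,w)$ and $P(x,w)$ count series and non-series networks with the source and the sink both unlabelled, so that $N(x,w)=x(S+P)$. Put

$$h(s,w)=we^s+(e^s-1-s).$$

The two bijections say that

$$
S=N(x)\,P,\qquad P=h(S,w). \tag{3}
$$

Here the factor $x$ in $N(x)=x(S(x)+P(x))$ accounts for the vertex at which the two networks are joined. Define series $\sigma(u,w)$ and $\Psi(u,w)$ by

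$$
\sigma=u\,h(\sigma,w),\qquad \Psi=\sigma+h(\sigma,w)=(1+1/u)\,\sigma .
$$

Their coefficients are nonnegative because those of $h$ are. By (3), $S=\sigma(N(x),w)$, and so $N(x,w)=x\Psi(N(x),w)$.

For networks of maximum degree at most $k$, both equations in (3) hold with $\preceq$, since the pieces are subgraphs. Induction on the power of $x$ gives $S^{\le k}\preceq\sigma(N^{\le k}(x),w)$. The inequality in (A) follows.

*Part 2.* Fix $u,w>0$. The value $\sigma(u,w)$ is finite if and only if $uh(s,w)\le s$ for some $s>0$. One direction is Lemma 1, and for the other take $s=\sigma(u,w)$. Now

$$
uh(s,w)-s=ue^s\bigl[\,1+w-(1+s+s/u)e^{-s}\,\bigr]. \tag{4}
$$

The function $(1+s+s/u)e^{-s}$ has maximum $1+r(u)$, attained at $s=1/(1+u)$. Hence

$$
\sigma(u,w)<\infty\iff w\le r(u). \tag{5}
$$

Since $w+s^2/2\preceq h(s,w)$, we have $\sigma_1(u)\ge u$ and $\sigma_{i+j}(u)\ge\frac u2\sigma_i(u)\sigma_j(u)$. Fekete's lemma, applied to $\frac u2\sigma_j(u)$, shows that $\sigma_j(u)^{1/j}$ has a limit. By (5), the limit is $1/r(u)$. The same holds for $\Psi_j=(1+1/u)\sigma_j$.

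*Part 3.* Set $w=1$. Then $\Psi(u)=2e^{\sigma(u)}-1=1+2u+\cdots$. Define $u_*$ by $r(u_*)=1$. By (5), $\sigma$ is finite and continuous on $[0,u_*]$.

By (4), the function $u_*h(s)-s$ is nonnegative. It vanishes at $s=\sigma(u_*)>0$, so $u_*h'(\sigma(u_*))=1$. Differentiating $\sigma=uh(\sigma)$ gives

$$\sigma'(u)\bigl(1-uh'(\sigma(u))\bigr)=h(\sigma(u))\ge1 .$$

Therefore $\sigma'(u)\to\infty$ as $u\uparrow u_*$. The function $u\Psi'(u)/\Psi(u)$ vanishes at $0$ and is at least $u\sigma'(u)$. It thus equals $1$ at some $\tau_0<u_*$, and $r(\tau_0)>1$. ∎

In both families, part 2 and the continuity of $r$ give (C) and (D) with $R=r(\tau_0)$. So **Proposition 2 applies to networks**. Write $\rho_0=\tau_0/\Psi(\tau_0)$.

## 4. Proof of the theorem

We prove the following two bounds for each class. The constant $K$ may depend on $w$, but not on $n$ or $k$.

$$
\mathbb E\,w^{\deg(1)}\le K\qquad(1<w<R), \tag{U}
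$$

$$
\mathbb P(\Delta_n\le k)\le Kn^{5/2}\exp(-nw^{-k})\qquad(w>R,\ k\ge k_0(w)). \tag{L}
$$

Section 5 checks that the values of $R$ found here are those in the table.

### 4.1. Two-connected graphs

Let $L(x,w)$ count blocks on $\{0,\dots,n\}$ with weight $w^{\deg(0)}x^n/n!$. Every block becomes a network once a sink is chosen. Conversely, a network with source degree $j$ arises by keeping an edge at a root of degree $j$, or by deleting an edge at a root of degree $j+1$. Hence

$$
L(x,w)\preceq N(x,w),\qquad L^{\le k}\preceq N^{\le k},\qquad N_j\preceq(j+1)(L_j+L_{j+1}). \tag{6}
$$

A block yields at most $2\deg(0)$ networks. By symmetry and planarity, the mean of $\deg(0)$ over blocks of a given size is less than $6$. Thus $L(x)\preceq N(x)\preceq12L(x)$, and (1) gives

$$
[x^n]L(x)\asymp n^{-3/2}\rho_0^{-n}. \tag{7}
$$

Take $R=r(\tau_0)$ and consider a uniform block on $\{0,\dots,n\}$. For $1<w<R$, (1) gives

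$$
\mathbb E\,w^{\deg(0)}\le\frac{[x^n]N(x,w)}{[x^n]L(x)}=O(1).
$$

For $w>R$ and large $k$, (2) gives

$$
\mathbb P(\Delta_{n+1}\le k)\le\frac{[x^n]N^{\le k}(x)}{[x^n]L(x)}\le\frac{\tau_0\,x_k^{-n}}{[x^n]L(x)}=O\bigl(n^{3/2}\exp(-nw^{-k})\bigr).
$$

These imply (U) and (L), since replacing $n$ by $n+1$ on the right costs only a constant factor.

### 4.2. Connected graphs

Let $T(x,w)$ count vertex-rooted connected graphs, with all vertices labelled. A graph belongs to our family exactly when its blocks do. So a rooted connected graph consists of the root, a set of blocks containing the root, and a rooted connected graph attached at every other vertex of those blocks. The root degree is the sum of its degrees in these blocks, and the attached graphs are subgraphs. Hence (A) holds for $T$ with

$$
\Phi(u,w)=\exp L(u,w).
$$

**(B).** We have $\Phi(u)=1+u+\cdots$ and $u\Phi'(u)/\Phi(u)=uL'(u)$. By (7) and the divergence of $\sum n^{-1/2}$, this function increases from $0$ to $\infty$ on $(0,\rho_0)$. So (B) holds with $\tau=z$, where $z<\rho_0$ is the unique solution of

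$$zL'(z)=1.$$

Put $R=r(N(z))$. Lemma 1 gives $N(z)\le\tau_0$, so $R\ge r(\tau_0)>1$.

**(C).** If $1\le w<R$, choose $u\in(z,\rho_0)$ with $w<r(N(u))$. By (6) and part 2 of Lemma 3,

$$L(u,w)\le N(u,w)=u\Psi(N(u),w)<\infty .$$

**(D).** By $L\preceq\Phi$ and (6),

$$
\sum_{j>k}\Phi_j(z)\ge L_{k+1}(z)+L_{k+2}(z)\ge\frac{z\,\Psi_{k+1}(N(z))}{k+2}.
$$

The $k$th root of the right side tends to $1/R$, again by part 2 of Lemma 3.

Proposition 2 therefore applies to $T$. Dividing $[x^n]T(x,w)$ and $[x^n]T^{\le k}(x)\le z\,x_k^{-n}$ by $[x^n]T(x)\asymp n^{-3/2}\rho^{-n}$ gives (U) and (L).

### 4.3. Unrestricted graphs

Keep $R,\rho,x_k$ from §4.2. Given its vertex set, the component containing vertex $1$ is a uniform connected graph. The bound (U) for connected graphs is uniform in their size, so (U) holds here too.

A graph is a set of components. The exponential generating function of graphs of maximum degree at most $k$ is therefore coefficientwise at most $\exp T^{\le k}(x)$. By (2), there are at most $n!\,e^zx_k^{-n}$ such graphs on $n$ vertices. The total number of graphs is at least the number of connected ones, which is

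$$(n-1)!\,[x^n]T(x)\asymp n!\,n^{-5/2}\rho^{-n}.$$

Taking the ratio gives (L).

### 4.4. Conclusion

Let $c=1/\log R$. For $1<w<R$, (U) and symmetry give $\mathbb E\,w^{\Delta_n}\le Kn$. By the inequalities of Markov and Jensen,

$$
\mathbb P(\Delta_n\ge a\log n)\le Kn^{1-a\log w},\qquad
\mathbb E\Delta_n\le\frac{\log(Kn)}{\log w}.
$$

If $a>c$, we can choose $w<R$ with $a\log w>1$, which proves the upper tail bound. Letting $n\to\infty$ and then $w\uparrow R$ gives $\limsup\mathbb E\Delta_n/\log n\le c$.

If $0<a<c$, choose $w>R$ with $a\log w<1$. Then (L), with $k=\lfloor a\log n\rfloor$, gives

$$
\mathbb P(\Delta_n\le a\log n)\le Kn^{5/2}\exp\bigl(-n^{1-a\log w}\bigr).
$$

This proves the lower tail bound, and hence also $\liminf\mathbb E\Delta_n/\log n\ge c$. The two tail bounds give convergence in probability. ∎

## 5. The constants

We have proved the theorem with $R=r(u)$, where $u=\tau_0$ for 2-connected graphs and $u=N(z)$ otherwise. The inverse of $u=N(x)$ is $x=u/\Psi(u)$. Along this curve, the conditions defining $\tau_0$ and $z$ are, respectively,

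$$
d\log x=0\qquad\text{and}\qquad d\log x=dL. \tag{8}
$$

**Outerplanar graphs.** We found $\tau_0=\sqrt2-1$. Every block other than a single edge yields exactly four networks, so

$$L=\frac{3x+u}4,\qquad x=\frac{u(1-u)}{1+u}.$$

The second condition in (8) simplifies to $u^4+3u^3+2u^2+4u=2$.

**SP graphs.** Use the increasing parameter $s=\sigma(u)$, for $0<u<u_*$. Then

$$u=\frac{s}{2e^s-1-s},\qquad x=\frac{u^2}{(1+u)s},\qquad \frac{du}{ds}=u\Bigl(\frac1s-1-u\Bigr).$$

Blocks with a marked edge at the root are the networks that contain the source-sink edge. Thus $w\,\partial_wL(x,w)=xwe^{S}$. By (4), $1+w=(1+S+S/u)e^{-S}$. Changing variables from $w$ to $S$ gives

$$
L(x)=x\int_0^1e^{S}\,dw=\frac xu\int_0^s\bigl(1-(1+u)S\bigr)\,dS=\frac u{1+u}-\frac{us}2 .
$$

Differentiating, we find

$$
\frac{d\log x}{ds}=\frac{1-(1+u)(2+u)s}{(1+u)s},
$$

$$
\frac{d(\log x-L)}{ds}=\frac{1-(1+u)(2+u)s-\frac12u(1+u)^3s^2}{(1+u)^2s}.
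$$

Both numerators strictly decrease in $s$ on this range. So (8) selects the least positive solutions of the two SP equations in the table.

In the notation of [4], our $L(x)$ is $B'(x)$, and our $N(x)$ is $x(1+2A(x))$ for outerplanar graphs and $xE(x)$ for SP graphs. In the SP case, $r(N(x))$ is their $w_0(x)$. Thus $1/R$ is exactly the constant $q$ of [4], the exponential base of the limiting degree distribution found in [5].
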